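\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
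\newcommand{\ren}{\operatorname{ren}}
\newcommand{\lead}{\operatorname{lt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wv}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Renormalized multiple zeta values and Kummer congruences]{Renormalization of multiple zeta values at arbitrary arguments and Kummer congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhang renormalized the multiple zeta values whose arguments are all positive or all non-positive integers. We prove that the limit defining their values exists at all complex arguments and agrees with the analytic continuation at every regular point. At mixed signs the limit violates the quasi-shuffle relation, and no choice of one direction for each argument repairs this. We restore the relation by an explicit correction of lower depth that leaves their values unchanged. We then construct a second renormalization, which also satisfies Kummer congruences in every depth and at every prime. The underlying $p$-adic measures are integral for odd $p$, and their denominators for $p=2$ are the smallest possible.
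\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The {\bf multiple zeta function} of depth $k$ is
\[
\zeta(s_1,\dots,s_k)=\sum_{n_1>\dots>n_k>0}n_1^{-s_1}\cdots n_k^{-s_k},
\]
and its convergent values at positive integers are the multiple zeta values (MZVs). By Zhao~\cite{Zh} and Akiyama--Egami--Tanigawa~\cite{AET}, it extends to a meromorphic function on $\CC^k$ whose polar hyperplanes are
\begin{equation}\label{eq:pole}
s_1=1;\qquad s_1+s_2=2,1,0,-2,-4,\dots;\qquad s_1+\dots+s_j\in\ZZ_{\le j}\quad(3\le j\le k).
\end{equation}
A point outside these hyperplanes will be called {\bf regular}. The renormalization problem is to assign values to the other points so that the quasi-shuffle (stuffle) relation continues to hold.

Guo and Zhang~\cite{GZ} approached this problem by the method of Connes and Kreimer~\cite{CK}. They damp the sum by factors $e^{-n_ir_it}$ and remove the poles in $t$ by the algebraic Birkhoff decomposition. This gives directional values $\zeta\wv{\vec s}{\vec r}$, from which they form
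\begin{equation}\label{eq:limit}
\zeta^\circ(\vec s)=\lim_{\delta\to0^+}\zeta\wv{s_1,\ \dots,\ s_k}{|s_1|+\delta,\ \dots,\ |s_k|+\delta}.
\end{equation}
Their main theorem~\cite[Theorem 4.2]{GZ} concerns $\vec s\in\ZZ_{>0}^k\cup\ZZ_{\le0}^k$. There the limit exists, is compatible with the analytic continuation and with the regularization of Ihara--Kaneko--Zagier~\cite{IKZ}, and satisfies the quasi-shuffle relation for each sign separately. They expected the construction to extend to arbitrary integers and suggested that their choice of directions is the only possible one. They also raised the question of Kummer type congruences.

Manchon and Paycha~\cite{MP} solved the renormalization problem at all complex arguments by another regularization, which gives different values. Further solutions at negative integers come from $q$-analogues~\cite{EMS}, and Ebrahimi-Fard, Manchon, Singer and Zhao~\cite{EMSZ} showed that all solutions form a torsor under a pro-unipotent group. On the arithmetic side, Furusho, Komori, Matsumoto and Tsumura~\cite{FKMT} proved multiple Kummer congruences for sums twisted by nontrivial roots of unity, where no renormalization is needed. To our knowledge, the limit~\eqref{eq:limit} has not been treated at mixed signs, and no solution of the renormalization problem was known to satisfy Kummer congruences.

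In this paper we settle these questions. Theorem~\ref{thm:main} determines how far the construction of Guo and Zhang reaches.
\begin{itemize}
\item The limit~\eqref{eq:limit} exists for every $\vec s\in\CC^k$ and equals $\zeta(\vec s)$ at every regular point.
\item At mixed signs it does not satisfy the quasi-shuffle relation. An explicit correction of lower depth gives values $\bar\zeta(\vec s)$ that satisfy the relation at all complex arguments and extend those of~\cite{GZ}.
\item If each $r_i$ is a function of $s_i$ alone, then the directions of~\cite{GZ} are, up to scale, the only ones that work on the negative integers, and none work on all integers. Without this restriction uniqueness fails.
\end{itemize}
Theorem~\ref{thm:kummer} adds an arithmetic conclusion that the values of~\cite{GZ,MP,EMS} do not satisfy. It gives one solution $\hat\zeta$ at all complex arguments, rational at non-positive integers, which is governed in every depth and at every prime by analogues of Mazur's measure. In particular, for odd $p$,
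\[
\hat\zeta(\vec s)\equiv\hat\zeta(\vec s\,')\pmod{p^N}
\]
whenever $s_i,s_i'\le-N$ are integers congruent modulo $(p-1)p^{N-1}$ and $s_1+\dots+s_j\not\equiv1,\dots,j\pmod{p-1}$ for all $j$. For $k=1$ this is Kummer's theorem. It also yields $p$-adic multiple zeta functions that satisfy the quasi-shuffle relation. The measures in depth $k$ have denominator $2^{v_2(k!)}$, and we show that no renormalization does better. Unlike $\bar\zeta$, the map $\hat\zeta$ depends on choices.

Several ideas come from earlier work. The Euler--Maclaurin recursion is that of~\cite{AET}, and the depth one case of Proposition~\ref{pp:expand} is classical~\cite{Za}. Twisting a regularization by Hoffman's exponential is an idea of~\cite{MP}, and changing a solution by convolution on the left is the group action of~\cite{EMSZ}. Measures on $\ZZ_p^k$ attached to elements of a free pro-$p$ group appear, for Galois actions, in~\cite{Wo}.

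Section~\ref{sec:setup} contains the algebraic preliminaries, and Section~\ref{sec:dir} constructs the directional values. The main theorems are stated in Section~\ref{sec:main}. The two longer proofs are given in Sections~\ref{sec:rigid} and~\ref{sec:kummer}.

\section{The algebraic setup}\label{sec:setup}

Our Hopf algebras are commutative, connected filtered and defined over $\QQ$. We write $\one$ for the unit, $\epsilon$ for the counit and $\star$ for convolution. A linear map $g$ to a commutative algebra is {\bf unital} if $g(\one)=1$, and is a {\bf character} if it is also multiplicative. For unital $g$ and a scalar $c$, put $g^c=\sum_j\binom cj(g-\epsilon)^{\star j}$. If $g$ is a character then so is $g^c$, because multiplicativity is a polynomial identity in $c$ that holds for positive integers.

\subsection{The algebraic Birkhoff decomposition}
Let $\cR$ be the algebra of formal sums $\sum_{\alpha\in\CC}p_\alpha(T)t^\alpha$, with $p_\alpha\in\CC[T]$, that have finitely many nonzero terms in each half plane $\re\alpha<A$. Order $\CC$ lexicographically by real and imaginary part. Then $\cR=\cR_-\oplus\cR_+$, where the exponents are negative in $\cR_-$ and non-negative in $\cR_+$. Both summands are closed under multiplication.

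For a unital map $\phi:H\to\cR$ there are unique unital maps $\phi_\pm$ with $\phi_-\star\phi=\phi_+$ and $\phi_\pm(\ker\epsilon)\subseteq\cR_\pm$. In terms of the reduced coproduct they are determined by the recursion
\begin{equation}\label{eq:birk}
\phi_+(w)-\phi_-(w)=\phi(w)+\sum\phi_-(w')\phi(w''),\qquad w\in\ker\epsilon.
\end{equation}
Let $\ren\phi:H\to\CC[T]$ be the coefficient of $t^0$ in $\phi_+$. If $\phi$ is a character, then so are $\phi_\pm$ (\cite{CK}, \cite[Theorem II.5.1]{Ma}), and hence so is $\ren\phi$.

\begin{lemma}\label{lem:ren}
Let $\phi,\gamma:H\to\cR$ be unital.
\begin{enumerate}
\item If $\gamma(\ker\epsilon)\subseteq\cR_-$, then $\ren(\gamma\star\phi)=\ren\phi$.
\item If $\gamma(H)\subseteq\cR_+$, then $\ren(\phi\star\gamma)=\ren\phi\star\ren\gamma$.
\item If $\gamma(H)\subseteq\CC$, then $\ren(\gamma\star\phi)=\gamma\star\ren\phi$.
\end{enumerate}
\end{lemma}
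\begin{proof}
By uniqueness, the negative parts of the three products are $\phi_-\star\gamma^{-1}$, $\phi_-$ and $\gamma\star\phi_-\star\gamma^{-1}$.
\end{proof}

We call a family in $\cR$ {\bf continuous} (or {\bf convergent}) if its exponents lie in a fixed set that is finite in each half plane $\re\alpha<A$, and each $p_\alpha$ has bounded degree and is continuous (or convergent). For such a family of maps $\phi$, Eq.~\eqref{eq:birk} expresses $\ren\phi(w)$ as a fixed polynomial in finitely many coefficients. So $\ren$ preserves continuity and limits.

\subsection{Quasi-shuffle algebras}
Let $(M,+)$ be a commutative semigroup. The $\QQ$-span $\cH_M$ of the words in $M$ is a Hopf algebra under deconcatenation and the {\bf quasi-shuffle product}
\[
(a,u)*(b,v)=(a,u*(b,v))+(b,(a,u)*v)+(a+b,u*v).
\]
Dropping the last term gives the shuffle product. The length of a word is its {\bf depth}. For a word $w$ of depth $k$ and a composition $I=(i_1,\dots,i_l)$ of $k$, the {\bf contraction} $I[w]$ is obtained by adding the letters in consecutive blocks of sizes $i_1,\dots,i_l$. For $f=\sum_{i\ge1}f_iz^i$ put
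\[
\Psi_f(w)=\sum_If_{i_1}\cdots f_{i_l}\,I[w].
\]
We use two facts from~\cite{Ho} and~\cite[\S\S3--4]{HI}. First, $\Psi_f\Psi_g=\Psi_{f\circ g}$. Second, $\exp=\Psi_{e^z-1}$ is an isomorphism from the shuffle Hopf algebra onto the quasi-shuffle Hopf algebra, with inverse $\log=\Psi_{\log(1+z)}$. The alphabets there are countable, which is no restriction since finitely many letters generate a countable semigroup.

Let $h:\QQ[M]\to\QQ[M']$ be a linear map of semigroup algebras, and let $h^\otimes$ apply it letter by letter. This is a homomorphism of shuffle Hopf algebras. Hence
\begin{equation}\label{eq:sharp}
h^\sharp=\exp\circ\, h^\otimes\circ\log:\ \cH_M\longrightarrow\cH_{M'}
\end{equation}
is a homomorphism of quasi-shuffle Hopf algebras, and $(h'h)^\sharp=h'^\sharp h^\sharp$. If $h$ is multiplicative on a subsemigroup, then $h^\sharp=h^\otimes$ on the words in that subsemigroup.

\section{Renormalized directional multiple zeta values}\label{sec:dir}

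For $\vec s\in\CC^k$, $\vec r\in\RR_{>0}\times\RR_{\ge0}^{k-1}$ and $t>0$, the {\bf directional regularized MZV} is the convergent sum
\[
Z\big(\wv{\vec s}{\vec r};t\big)=\sum_{n_1>\dots>n_k>0}\ \prod_{i=1}^kn_i^{-s_i}e^{-n_ir_it}.
\]
We will factor its expansion at $t=0$ into a power series and a part whose exponents detect the hyperplanes~\eqref{eq:pole}. Put
\begin{gather*}
\cD_1=\{0\},\qquad\cD_2=\{0,1,2,4,6,\dots\},\qquad\cD_k=\ZZ_{\ge0}\quad(k\ge3),\\
\cE(s_1,\dots,s_k)=s_1+\dots+s_k-k+\cD_k.
\end{gather*}
Then $\vec s$ is regular exactly when $0\notin\cE(s_1,\dots,s_j)$ for $1\le j\le k$. It is clear from Eq.~\eqref{eq:pole} that prefixes and contractions of regular words are regular. We also have
\begin{equation}\label{eq:D}
\cD_i+\cD_j\subseteq\cD_{i+j},\qquad\cD_2+\cD_j\subseteq\cD_{j+1}.
\end{equation}

\subsection{Finite parts of nested sums}
Write $e^z/(1-e^z)=\sum_{m\ge0}\beta_mz^{m-1}$. Then $\beta_0=-1$, and $\beta_m=0$ for $m\notin\cD_2$. Suppose that $f$ and its derivatives decrease rapidly, and put $f^{(-1)}(x)=-\int_x^\infty f$. The Euler--Maclaurin formula says that $\sum_{n'>n}f(n')$ equals
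\begin{equation}\label{eq:EM}
\sum_{m=0}^M\beta_mf^{(m-1)}(n)+R_Mf(n),\qquad R_Mf(n)=\int_n^\infty\omega_M(x)f^{(M)}(x)\,dx,
\end{equation}
where $\omega_M$ is a bounded periodic function.

Let $\cP$ be the span of the functions $x^\alpha\log^jx$, with $\alpha\in\CC$ and $j\ge0$. For $f\in\cP$, let $f^{(-1)}$ be the primitive in $\cP$ without constant term. For large $M$, the expression~\eqref{eq:EM} then defines a sequence $\Sigma f(n)$, $n\ge1$. It does not depend on $M$, and it equals $\sum_{n'>n}f(n')$ if $f=O(x^{-2})$.

Let $\cU$ be the algebra of sequences $u$ such that, for every $A$, there is $f\in\cP$ with $u(n)-f(n)=O(n^{-A})$. Taking $A\ge2$ and setting $\Sigma u(n)=\Sigma f(n)+\sum_{n'>n}(u-f)(n')$ defines a linear operator on $\cU$. Define multilinear forms on $\cU$ by
\[
\lambda(u)=u(1)+\Sigma u(1),\qquad\lambda(u_1,\dots,u_k)=\lambda(u_2\Sigma u_1,u_3,\dots,u_k).
\]
If $u_1$ decays fast enough relative to the other entries, this is the nested sum of $\prod u_i(n_i)$. So for $f_i\in\cP$, $k\ge2$ and large $M$,
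\begin{equation}\label{eq:lambda}
\begin{split}
\lambda(f_1,\dots,f_k)={}&\sum_{m=0}^M\beta_m\lambda(f_1^{(m-1)}f_2,f_3,\dots,f_k)\\
&+\sum_{n_2>\dots>n_k>0}R_Mf_1(n_2)\prod_{i\ge2}f_i(n_i).
\end{split}
\end{equation}

\begin{lemma}\label{lem:lambda}
If $\vec s$ is regular, then $\lambda(x^{-s_1},\dots,x^{-s_k})=\zeta(\vec s)$.
\end{lemma}
\begin{proof}
The regular set is open and connected, and the two sides agree when all $\re s_i$ are large. It remains to see that the left side is holomorphic on this set. For $k=1$ this follows from Eq.~\eqref{eq:EM}. For $k\ge2$ and $m\in\cD_2$, the word $(s_1+s_2+m-1,s_3,\dots,s_k)$ is regular by Eq.~\eqref{eq:D}. The last sum in Eq.~\eqref{eq:lambda} converges locally uniformly for large $M$, so induction on $k$ applies.
\end{proof}

\subsection{Expansions of directional regularized multiple zeta values}
Let $\cF$ be the algebra of smooth functions $\vp$ on $(0,\infty)$ with the following two properties. Each derivative has at most polynomial growth at infinity. At $0$ there is an asymptotic expansion $\hat\vp=\sum p_\alpha(\log y)y^\alpha$, with finitely many terms in each half plane $\re\alpha<A$, which may be differentiated term by term. Let $\cF_0$ be the ideal of those $\vp$ that decrease rapidly at infinity together with all their derivatives. It is stable under differentiation and under $\vp\mapsto\vp^{(-1)}=-\int_y^\infty\vp$. We write $\vp^B\in\cP$ for the sum of the terms of $\hat\vp$ with $\re\alpha<B$.

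Put $T=-\log t$. Then $\hat\vp(tx)$ is a series in $t$ with coefficients in $\cP[T]$. Applying $\lambda$ to the coefficients, we define
\[
\Lambda(\vp_1,\dots,\vp_k)=\lambda\big(\hat\vp_1(tx),\dots,\hat\vp_k(tx)\big)\in\cR.
\]
For $\vp_1\in\cF_0$ we have two primitives of $\hat\vp_1(tx)$ with respect to $x$, and we define $C(\vp_1)$ to be their difference:
\begin{equation}\label{eq:C1}
\big(\hat\vp_1(tx)\big)^{(-1)}=t^{-1}\widehat{\vp_1^{(-1)}}(tx)+C(\vp_1).
\end{equation}
Thus $C(\vp_1)=-t^{-1}p_0(-T)$, where $p_0(\log y)$ is the term of exponent $0$ in the expansion of $\vp_1^{(-1)}$. For $k\ge2$ put
\[
C(\vp_1,\dots,\vp_k)=\sum_{m\ge0}\beta_mt^{m-1}C(\vp_1^{(m-1)}\vp_2,\vp_3,\dots,\vp_k).
\]
By induction and Eq.~\eqref{eq:D}, this is a well-defined series with exponents in $-k+\cD_k$. Both $C$ and $\Lambda$ take the value $1$ on the empty list.

\begin{prop}\label{pp:expand}
Let $\vp_1\in\cF_0$ and $\vp_2,\dots,\vp_k\in\cF$. As $t\to0^+$,
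\[
\sum_{n_1>\dots>n_k>0}\ \prod_{i=1}^k\vp_i(n_it)\ \sim\ \sum_{j=0}^kC(\vp_1,\dots,\vp_j)\,\Lambda(\vp_{j+1},\dots,\vp_k).
\]
\end{prop}
\begin{proof}
Denote the left side by $F(\vp_1,\dots,\vp_k)$ and fix $A>0$. Choose $b\ge0$ such that all exponents of the $\hat\vp_i$ have real part greater than $-b$. Choose $B>A+kb$, not the real part of an exponent, with $\vp_i=O(y^B)$ at infinity for all $i$. On all of $(0,\infty)$ we then have
\[
|\vp_i|+|\vp_i^B|\ll y^{-b}+y^B,\qquad|\vp_i-\vp_i^B|\ll y^B.
\]
For $i=1$ the same bounds hold after applying $y^M(d/dy)^M$, for any $M$.

Let $k\ge2$. Applying Eq.~\eqref{eq:EM} to the sum over $n_1$ gives
\begin{equation}\label{eq:F}
F(\vp_1,\dots,\vp_k)=\sum_{m=0}^M\beta_mt^{m-1}F(\vp_1^{(m-1)}\vp_2,\vp_3,\dots,\vp_k)+R,
\end{equation}
where $R$ is the last sum in Eq.~\eqref{eq:lambda} for $f_i(x)=\vp_i(tx)$. In $R$, replace each $\vp_i$ by $\vp_i^B$. For $t\le1$ and $1\le n_i\le x$, the integrand changes by $O(t^{B-kb}x^{kB-M})$. So for large $M$ the value of $R$ changes by $O(t^A)$.

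Now Eq.~\eqref{eq:lambda} expresses the modified $R$ through $\lambda$. In that expression, replacing $\vp_i^B$ by $\hat\vp_i$ only adds terms whose exponents have real part greater than $A$. Using Eq.~\eqref{eq:C1} and $\beta_0=-1$, we find that up to $O(t^A)$,
\[
R=\Lambda(\vp_1,\dots,\vp_k)+C(\vp_1)\Lambda(\vp_2,\dots,\vp_k)-\sum_{m=0}^M\beta_mt^{m-1}\Lambda(\vp_1^{(m-1)}\vp_2,\vp_3,\dots,\vp_k).
\]
Apply the induction hypothesis to the other terms of Eq.~\eqref{eq:F}. Their summands with $j=0$ cancel the last sum above. For large $M$, their remaining summands give the terms $j\ge2$ of the proposition up to $O(t^A)$.

For $k=1$, separate the term $n_1=1$ and apply Eq.~\eqref{eq:EM} at $n=1$. The same replacement in the remainder, together with Eq.~\eqref{eq:C1} at $x=1$, gives $F(\vp_1)\sim\Lambda(\vp_1)+C(\vp_1)$. This starts the induction.
\end{proof}

\begin{coro}\label{co:expand}
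The function $Z\big(\wv{\vec s}{\vec r};t\big)$ has an asymptotic expansion $\tilde Z\wv{\vec s}{\vec r}\in\cR$, which is continuous in $\vec r\in\RR_{>0}\times\RR_{\ge0}^{k-1}$. Moreover $\tilde Z=\tilde C\star\tilde\Lambda$, where $\tilde C\wv{\vec s}{\vec r}$ has exponents in $\cE(\vec s)$ and $\tilde\Lambda\wv{\vec s}{\vec r}\in\CC[[t]]$ has constant term $\lambda(x^{-s_1},\dots,x^{-s_k})$.
\end{coro}
\begin{proof}
Take $\vp_i(y)=y^{-s_i}e^{-r_iy}$, and let $\tilde C$ and $\tilde\Lambda$ be $C$ and $\Lambda$ multiplied by $t^{s_1+\dots+s_k}$. Only the continuity remains to be checked. The coefficients of $\tilde\Lambda$ are polynomials in $\vec r$. Each coefficient of $\tilde C$ comes from the expansions of finitely many functions obtained from the $\vp_i$ by products, derivatives and the operation $\vp\mapsto\vp^{(-1)}$. These operations preserve continuous dependence on $\vec r$ and the local uniformity of the estimates at $0$ and $\infty$. The only new expansion coefficient that they create is the constant
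\[
-\int_1^\infty\vp-\int_0^1(\vp-\vp^B)-(\vp^B)^{(-1)}(1)\qquad(B>0),
\]
and it is continuous by dominated convergence.
\end{proof}

\subsection{Renormalized directional MZVs}
Let $\fM=\CC\times\RR_{>0}$. Nested sums multiply by the quasi-shuffle rule and asymptotic expansions are unique, so $\tilde Z:\cH_\fM\to\cR$ is a character. The {\bf renormalized directional MZVs} are the values $\zeta\wv{\vec s}{\vec r}\in\CC[T]$ of the character $\ren\tilde Z$. For $\vec s\in\ZZ^k$ they are those of~\cite{GZ}, where the variable is $\varepsilon=-t$. For example,
\begin{equation}\label{eq:one}
\zeta\wv1r=T-\log r.
\end{equation}

\begin{theorem}\label{thm:regular}
If $\vec s$ is regular, then $\zeta\wv{\vec s}{\vec r}=\zeta(\vec s)$ for all $\vec r\in\RR_{>0}^k$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ren}(b), $\ren\tilde Z=\ren\tilde C\star\ren\tilde\Lambda$. By Eqs.~\eqref{eq:birk} and~\eqref{eq:D}, the values of $\tilde C_\pm$ on a word with upper row $\vec u$ have exponents in $\cE(\vec u)$. So $\ren\tilde C$ vanishes on every nonempty prefix of $\wv{\vec s}{\vec r}$. Now apply Lemma~\ref{lem:lambda}.
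\end{proof}

We next allow the argument $0$ to have direction $0$. Let $\fM_0=\fM\cup\{\wv00\}$.

\begin{theorem}\label{thm:null}
For every word $\wv{\vec s}{\vec r}$ in $\fM_0$ the limit
\[
\zeta\wv{\vec s}{\vec r}:=\lim_{\delta\to0^+}\zeta\wv{s_1,\ \dots,\ s_k}{r_1+\delta,\ \dots,\ r_k+\delta}
\]
exists and is continuous in the nonzero $r_i$. It extends the renormalized directional MZVs to a character of $\cH_{\fM_0}$. For $\vec s\in\ZZ_{\le0}^k$ it is a real number, which is rational if $\vec r$ is rational.
\end{theorem}
\begin{proof}
Let $\fN=\fM_0\times\ZZ_{>0}$, and let $Z_\delta$ be the character of $\cH_\fN$ obtained from $\tilde Z$ through the semigroup homomorphism $(s,r,d)\mapsto(s,r+d\delta)$. Call the letters $(0,0,d)$ {\bf null}. A sum of letters is null exactly when all of them are. So there is a Hopf algebra endomorphism $\pi$ that fixes the words in null letters and kills all other words. With $S$ the antipode, put
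\[
q=(S\circ\pi)\star\id,\qquad N_\delta=Z_\delta\circ\pi,\qquad Y_\delta=N_\delta^{-1}\star Z_\delta=Z_\delta\circ q.
\]

We first treat $Y_\delta$. In Sweedler's notation,
\[
(\pi\otimes\id)\Delta q(w)=\sum\big(S\pi(w_{(2)})*\pi(w_{(3)})\big)\otimes\big(S\pi(w_{(1)})*w_{(4)}\big)=\one\otimes q(w).
\]
Comparing the terms whose first factor has depth one, we see that no word in $q(w)$ begins with a null letter. By Corollary~\ref{co:expand}, $Y_\delta$ therefore converges to a character $Y$ that is continuous in the nonzero directions. The map that forgets the entries $d$ is a Hopf algebra homomorphism that commutes with $\pi$, and hence with $q$. So $Y$ comes from a character of $\cH_{\fM_0}$.

On a word in null letters, $N_\delta$ equals $\prod_j(e^{(d_1+\dots+d_j)\delta t}-1)^{-1}$, a Laurent series in $\delta t$. Hence $(N_\delta)_+$ is a power series in $\delta t$ and converges to the $\QQ$-valued character $\nu=\ren N_1$. By Lemma~\ref{lem:ren}(a) and (c),
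\[
\ren Z_\delta=\ren\big((N_\delta)_+\star Y_\delta\big)\longrightarrow\ren(\nu\star Y)=\nu\star\ren Y.
\]
Taking all $d_i=1$ shows that the limit exists.

The character $\nu$ takes the value $-1/2$ on each null letter. In the quasi-shuffle algebra, the words consisting of $k$ copies of $(0,0,1)$ are related to the letters $(0,0,d)$ by Newton's identities, just as elementary symmetric functions are related to power sums. So $\nu$ takes the value $\binom{-1/2}k$ on such a word. Let $E$ be the character of $\cH_{\fM_0}$ that is $1$ on $\wv00$ and $0$ on every other nonempty word. We have shown that the limit is
\[
E^{-1/2}\star\ren Y,
\]
which is a character. It agrees with $\ren\tilde Z$ on $\cH_\fM$ by continuity.

Finally, for $\vec s\in\ZZ_{\le0}^k$ the sum $Z$ is, up to sign, a partial derivative of $\prod_j(e^{y_1+\dots+y_j}-1)^{-1}$ evaluated at $y_i=r_it$. So the relevant values of $Y$ are Laurent series over $\QQ(r_1,\dots,r_k)$. This gives the last assertion.
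\end{proof}

\section{Renormalized multiple zeta values}\label{sec:main}

\subsection{The main definitions and theorems}

\begin{defn}\label{de:ren}
A {\bf renormalization} is a character $\chi:\cH_\CC\to\CC[T]$ that equals $\zeta$ on all regular words, takes the value $T$ on the word $(1)$, and takes rational values on words of non-positive integers.
\end{defn}

Being a character means satisfying the quasi-shuffle relation. On words of positive integers every renormalization equals the regularization $Z^*_{\vec s}(T)$ of Ihara--Kaneko--Zagier. Indeed, the latter is the only character that extends the convergent values and sends $(1)$ to $T$~\cite[Proposition 1]{IKZ}.

\begin{defn}
Let $\ell:\CC\to\fM_0$ be given by $\ell(s)=\wv s{|s|}$. With the notation of Eq.~\eqref{eq:sharp}, the {\bf renormalized MZV} at $\vec s\in\CC^k$ is
\[
\bar\zeta(\vec s)=\zeta\big(\ell^\sharp(\vec s)\big).
\]
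\end{defn}

The limit~\eqref{eq:limit} is $\zeta^\circ=\zeta\circ\ell^\otimes$. So $\bar\zeta(\vec s)-\zeta^\circ(\vec s)$ is a finite rational combination of directional values of lower depth. For a positive function $\rho$ we also put
\[
\zeta_\rho(\vec s)=\zeta\wv{s_1,\ \dots,\ s_k}{\rho(s_1),\ \dots,\ \rho(s_k)}.
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The limit $\zeta^\circ(\vec s)$ exists for every $\vec s\in\CC^k$. It equals $\zeta(\vec s)$ when $\vec s$ is regular.
\item The map $\bar\zeta$ is a renormalization. We have $\bar\zeta(\vec s)=\zeta^\circ(\vec s)$ whenever the $s_i$ lie on one closed ray from the origin. In particular, $\bar\zeta$ extends the values of Guo and Zhang.
\item For $\rho:\ZZ_{<0}\to\RR_{>0}$, the values $\zeta_\rho$ satisfy the quasi-shuffle relation if and only if $\rho(s)=\rho(-1)|s|$ for all $s$.
\item There is no $\rho:\ZZ\setminus\{0\}\to\RR_{>0}$ for which $\zeta_\rho$ satisfies all quasi-shuffle relations not involving the argument $0$. In particular, $\zeta^\circ$ is not a character of $\cH_\ZZ$.
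\item There is a renormalization that differs from $\bar\zeta$ at $(-1,-3)$ and whose value at each $\vec s\in\ZZ_{>0}^k\cup\ZZ_{\le0}^k$ is a single directional value $\zeta\wv{\vec s}{\vec r}$, with $\vec r$ depending on $\vec s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Theorems~\ref{thm:regular} and~\ref{thm:null}. Part (b) is proved in \S\ref{ss:all} and part (e) in \S\ref{ss:nonpos}. Parts (c) and (d) are proved in Section~\ref{sec:rigid}.
\end{proof}

To state the second theorem, let $\cH=\cH_{\ZZ_{\le0}}$. We identify the word $w=(-a_1,\dots,-a_k)$ with $x^{a_1}\otimes\dots\otimes x^{a_k}$, regarded as a monomial in $k$ variables. Its {\bf height} is $a_1+\dots+a_k+k$. For $c\in\ZZ_p^\times$ put
\[
\psi_c(w)=c^{a_1+\dots+a_k}\sum_I\binom c{i_1}\cdots\binom c{i_l}I[w].
\]
The sum is $\exp\circ\Psi_{cz}\circ\log$ applied to $w$; compare~\cite[\S3.2]{HI}. So $\psi_c$ is a Hopf algebra automorphism of $\cH\otimes\QQ_p$, and $\psi_c\psi_{c'}=\psi_{cc'}$. If $w$ has height $n$, then $\psi_c(w)-c^nw$ is a combination of words of lower height.

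For a renormalization $\chi$, consider the character
\[
\mu_c=\chi^{-1}\star(\chi\circ\psi_c):\ \cH\longrightarrow\QQ_p.
\]
In depth one, $\mu_c(x^a)=(c^{a+1}-1)\zeta(-a)$. The generating function of the $\zeta(-a)$ gives
\begin{equation}\label{eq:mazur}
\sum_{a\ge0}\mu_c\Big(\binom xa\Big)z^a=\frac{c(1+z)^c}{1-(1+z)^c}+\frac{1+z}z\in\ZZ_p[[z]].
\end{equation}
This is the integrality of Mazur's measure, which implies the classical Kummer congruences.

Let $\cL_k\subset\cH$ be the group of polynomials in $k$ variables that take integer values on $\ZZ^k$. Let $d_k=2^{v_2(k!)}$ be the largest power of $2$ dividing $k!$.

\begin{theorem}\label{thm:kummer}
\begin{enumerate}
\item There is a renormalization $\hat\zeta$ for which $d_k\,\mu_c(\cL_k)\subseteq\ZZ_p$ for all primes $p$, all $c\in\ZZ_p^\times$ and all $k$.
\item The factors $d_k$ are optimal. For every renormalization and every $k$, there are $i\le k$ and $f\in\cL_i$ with $v_2(\mu_5(f))\le-v_2(d_k)$.
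\end{enumerate}
\end{theorem}

By Mahler's theorem, part (a) says that there are measures $\mu_{c,k}$ on $\ZZ_p^k$, with values in $d_k^{-1}\ZZ_p$, such that
\[
\mu_c(-a_1,\dots,-a_k)=\int_{\ZZ_p^k}x_1^{a_1}\cdots x_k^{a_k}\,d\mu_{c,k}.
\]
We derive the congruences in \S\ref{ss:nonpos} and prove the theorem in Section~\ref{sec:kummer}.

\subsection{Renormalized multiple zeta values with arbitrary arguments}\label{ss:all}

\begin{prop}\label{pp:section}
Let $h:\QQ[\CC]\to\QQ[\fM_0]$ be a linear map that sends each letter $s$ to a combination of letters $\wv sr$ whose coefficients sum to $1$. Then $\zeta\circ h^\sharp$ is a character that agrees with the multiple zeta function on regular words.
\end{prop}
\begin{proof}
It is a character by Theorem~\ref{thm:null}. Let $\vec s$ be regular. The upper rows of the words in $h^\sharp(\vec s)$ are contractions of $\vec s$, so they are regular. By Theorem~\ref{thm:regular} we may forget the lower rows when we evaluate $\zeta$. The map $\mathrm{pr}:\fM_0\to\CC$ that forgets them is a homomorphism, so $\mathrm{pr}^\otimes h^\sharp=(\mathrm{pr}\circ h)^\sharp=\id$.
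\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply the proposition to $\ell$. On a closed ray $\ell$ is additive, so $\ell^\sharp=\ell^\otimes$ there. Rationality follows from Theorem~\ref{thm:null}, and $\bar\zeta(1)=T$ from Eq.~\eqref{eq:one}.
\end{proof}

In depth two, $\bar\zeta(s_1,s_2)=\zeta^\circ(s_1,s_2)$ unless $s_1+s_2=1$. In that case
\[
\bar\zeta(s_1,s_2)=\zeta^\circ(s_1,s_2)-\tfrac12\log(|s_1|+|s_2|).
\]

\begin{remark}
One cannot also require multiplicativity for the extended shuffle product of~\cite{GHXZ}. In that product, $(0)$ times $(3)$ is $(0,3)$. All three words are regular, and Lemma~\ref{lem:lambda} gives $\zeta(0,3)=\zeta(0)\zeta(3)-\zeta(2)$.
\end{remark}

\subsection{Renormalized multiple zeta values with non-positive arguments}\label{ss:nonpos}

\subsubsection{Depth two}
We need a formula from~\cite[\S4.3]{GZ}, which we write with an integral. For integers $a,b\ge0$ and $n=a+b$,
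\begin{equation}\label{eq:two}
\begin{split}
\zeta\wv{-a,\,-b}{r,\ r'}={}&\sum_{j=0}^a\binom aj\zeta(-j)\zeta(j-n)\\
&-\zeta(-n-1)\Big(\frac1{a+1}+(-1)^b\int_0^{r/(r+r')}u^b(1-u)^a\,du\Big).
\end{split}
\end{equation}
To obtain it, insert $\tilde Z\wv{-m}r=m!\,(rt)^{-m-1}+\sum_{i\ge0}\zeta(-m-i)(-rt)^i/i!$ into
\[
\sum_{j=0}^a\binom aj\tilde Z\wv{-j}r\tilde Z\wv{j-n}{r+r'}-a!\,(rt)^{-a-1}\tilde Z\wv{-b}{r'},
\]
which is the right side of Eq.~\eqref{eq:birk}, and take the constant term.

The regular words in $\cH$ are the letters and the words $(-a,-b)$ with $a+b$ odd. For the latter, Eq.~\eqref{eq:two} reduces to
\begin{equation}\label{eq:odd}
\zeta(-a,-b)=-\tfrac12(1+\delta_{b,0})\,\zeta(-a-b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
Fix an integer $m>1$. On $\QQ[\ZZ_{\le0}]$ let $h$ be the unital algebra homomorphism with
\[
h(-1)=\tfrac12\wv{-1}1+\tfrac12\wv{-1}m,
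\]
and let $h=\ell$ on all other letters. By Proposition~\ref{pp:section} and Theorem~\ref{thm:null}, $\zeta\circ h^\sharp$ is a renormalization. On positive words it equals $\zeta\wv{\vec s}{\vec s}$. On a non-positive word $\vec s$ it equals $\zeta(h^\otimes\vec s)$, which is a convex combination of values $\zeta\wv{\vec s}{\vec r}$. These are real and continuous in the nonzero $r_i$. By the intermediate value theorem, the combination is itself such a value.

Let $J(v)=\int_0^vu^3(1-u)\,du$. At $(-1,-3)$ the integral in Eq.~\eqref{eq:two} equals $J(1/4)=1/1280$ for $\bar\zeta$. For $\zeta\circ h^\sharp$ it is replaced by an average that is at least $\frac1{16}J(\frac m{m+3})$. This bound tends to $1/320$ as $m\to\infty$. Since $\zeta(-5)\ne0$, the two values differ for large $m$.
\end{proof}

\subsubsection{Congruences and $p$-adic interpolation}
Let $\cW=\varprojlim_N\ZZ/(p-1)p^N\ZZ$.

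\begin{coro}\label{co:kummer}
Let $\hat\zeta$ be as in Theorem~\ref{thm:kummer}.
\begin{enumerate}
\item Let $p$ be odd and let $\vec s\in\ZZ_{\le0}^k$ satisfy $s_1+\dots+s_j\not\equiv1,\dots,j\pmod{p-1}$ for $1\le j\le k$. Then $\hat\zeta(\vec s)$ is $p$-integral. If moreover $N\ge1$, $s_i,s_i'\le-N$ and $s_i\equiv s_i'\pmod{(p-1)p^{N-1}}$ for all $i$, then
\[
\hat\zeta(\vec s)\equiv\hat\zeta(\vec s\,')\pmod{p^N}.
\]
\item Let $p$ be any prime and let $\vec s\in\cW^k$ satisfy $s_1+\dots+s_j\ne1,\dots,j$ for $1\le j\le k$. Let integer vectors $\vec s\,'$ tend to $\vec s$ in $\cW^k$ while their entries tend to $-\infty$. Then $\hat\zeta(\vec s\,')$ has a $p$-adic limit $\zeta_p(\vec s)$. The functions $\zeta_p$ are continuous and satisfy every quasi-shuffle relation whose terms are defined. In depth one $\zeta_p$ is the Kubota--Leopoldt zeta function.
\end{enumerate}
\end{coro}
\begin{proof}
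For $w$ of depth $k$ and height $n$, the identity $\hat\zeta\circ\psi_c=\hat\zeta\star\mu_c$ reads
\begin{equation}\label{eq:rec}
(c^n-1)\hat\zeta(w)=\sum_{w=uv,\ v\ne\one}\hat\zeta(u)\mu_c(v)-c^{n-k}\sum_{I\ne(1,\dots,1)}\binom c{i_1}\cdots\binom c{i_l}\hat\zeta(I[w]).
\end{equation}
The words $u$ and $I[w]$ have lower depth and inherit the hypotheses. Let $c$ be a primitive root modulo $p^2$ if $p$ is odd, and let $c=5$ if $p=2$.

In (a), $c^n-1$ is a unit and $x^{-s_i}\equiv x^{-s_i'}\pmod{p^N}$ for all $x\in\ZZ_p$. In (b), $c^n-1$ has a nonzero limit, and $x^{-s_i'}$ converges uniformly to the function that is $x^{-s_i}$ on $\ZZ_p^\times$ and $0$ on $p\ZZ_p$. Since $\mu_c(v)$ is a moment of a measure, the congruences and the existence and continuity of the limit follow by induction on $k$. The quasi-shuffle relation passes to the limit. For $k=1$ we obtain Mazur's integral for the Kubota--Leopoldt function.
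\end{proof}

\begin{remark}
The values of~\cite{GZ} have to be changed to achieve this. For even $n\ge2$, Eq.~\eqref{eq:two} gives
\[
\bar\zeta(-1,1-n)=-\frac{\zeta(1-n)}{12}-\frac{\zeta(-1-n)}2+\frac{\zeta(-1-n)}{(n+1)\,n^n}.
\]
Take $n=2(p-1)p^N$ and let $N\to\infty$. Then $\zeta(-1-n)$ tends $p$-adically to $(1-p)\zeta(-1)\ne0$, while $v_p(\zeta(1-n))=-N+O(1)$. So the last term dominates and is unbounded. Thus $\bar\zeta$ violates part (b) at $(-1,1)$ for every $p$. The renormalizations of~\cite{MP} and~\cite{EMS} take the values $1/840$ and $121/94080$ at $(-1,-3)$, as listed in~\cite[\S1]{EMSZ}. Both violate part (a) for $p=5$.
\end{remark}

\section{The proof of Theorem~\ref{thm:main}(c) and (d)}\label{sec:rigid}

If $\rho(s)=\rho(-1)|s|$, then $\rho$ is additive and $\zeta_\rho$ is a character. Conversely, suppose that $\zeta_\rho$ is a character of $\cH_{\ZZ_{<0}}$. For positive integers $a,b,c$ write $\rho_a=\rho(-a)$ and
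\[
d(a,c)=\rho_{a+c}-\rho_a-\rho_c,\qquad
D(b;a,c)=\int_{\rho_a+\rho_c}^{\rho_{a+c}}\frac{y^b\rho_b^{a+c+1}}{(y+\rho_b)^{a+b+c+2}}\,dy.
\]
We must show that $d=0$. In the variable $u=y/(y+\rho_b)$, the integrand is $u^b(1-u)^{a+c}du$.

The product $(-c)*(-a,-b)$ gives one relation for $\zeta_\rho$ and one for the directional values with directions $\rho_c,\rho_a,\rho_b$. The two relations differ only in the directions attached to the words $(-a-c,-b)$ and $(-a,-b-c)$. By the quasi-shuffle relation in depth two, reversing the second word negates its dependence on the directions. If $a+b+c$ is even, then $\zeta(-a-b-c-1)\ne0$. So subtracting the two relations and using Eq.~\eqref{eq:two} gives
\begin{equation}\label{eq:rigid}
(-1)^bD(b;a,c)=(-1)^aD(a;b,c)\qquad(a+b+c\text{ even}).
\end{equation}

Put $\eta(a,c)=(-1)^{a+c}\operatorname{sgn}d(a,c)$. By Eq.~\eqref{eq:rigid}, $\eta(a,c)=\eta(b,c)$ when $a+b+c$ is even. For odd $c$ it follows that $\eta(a,c)$ does not depend on $a$. By symmetry, $\eta(a,c)$ has the same value $\eta$ on all pairs with an odd entry. If $\eta=0$, then $\rho_{a+1}=\rho_a+\rho_1$ for all $a$, and we are done. We exclude $\eta=\pm1$ by the following estimate.

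\begin{lemma}\label{lem:small}
Fix $b,c$ with $d(b,c)\ne0$. Let $a\to\infty$ through integers with $a+b+c$ even and $d(a,c)>0$. Then $\rho_a$ tends to $0$ exponentially.
\end{lemma}
\begin{proof}
Put $x=\rho_a$, $\sigma=\rho_b+\rho_c$ and $y_0=\rho_b+\rho_c/2$. The interval between $\sigma$ and $\rho_{b+c}$ meets $[y_0,2\sigma]$ in a fixed interval of positive length. So
\[
|D(a;b,c)|\gg\Big(\frac{y_0}{y_0+x}\Big)^a\frac{x^{b+c+1}}{(2\sigma+x)^{b+c+2}}.
\]
Since $d(a,c)>0$, we also have
\[
|D(b;a,c)|\le\int_{x+\rho_c}^\infty\frac{\rho_b^{a+c+1}\,dy}{(y+\rho_b)^{a+c+2}}\le\Big(\frac{\rho_b}{\sigma+x}\Big)^{a+1}.
\]
Now Eq.~\eqref{eq:rigid} and $y_0<\sigma$ give $\big(x/(2\sigma+x)\big)^{b+c+1}\ll(\rho_b/y_0)^a$, and $\rho_b<y_0$.
\end{proof}

\noindent{\bf Case 1: $\eta=-1$.} Then $d(a,2)>0$ for all odd $a$. The lemma with $(b,c)=(1,2)$ shows that $\rho_a\to0$ through odd $a$. This contradicts $\rho_{a+2}>\rho_a+\rho_2$.

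\smallskip
\noindent{\bf Case 2: $\eta=1$.} The integrals $D$ do not change when $\rho$ is scaled, so we may assume $\rho_1=1$. We have $d(a,1)>0$ for odd $a$. Hence $\rho_2>2$, and $\rho_a>1$ for even $a$. The lemma with $(b,c)=(2,1)$ shows that $\rho_a$ is exponentially small for odd $a$. For large even $a$ we therefore have
\[
|D(1;a,1)|\ge\int_{1/a}^{2/a}\frac{y\,dy}{(1+y)^{a+4}}\gg a^{-2},\qquad
|D(a;1,1)|\le\Big(\frac{\rho_2}{\rho_2+1}\Big)^a.
\]
This contradicts Eq.~\eqref{eq:rigid} and completes the proof of part (c).

\smallskip
For part (d), the relation for $(a+1)*(-a)$ and Eq.~\eqref{eq:one} force $\rho(a+1)+\rho(-a)=\rho(1)$ for all $a\ge1$. So $\rho$ is bounded on the negative integers, which contradicts part (c). \qed

\section{The proof of Theorem~\ref{thm:kummer}}\label{sec:kummer}

We first solve the problem on $\cH$ over each $\QQ_p$. We then adjust the local solutions, one height at a time, until they all equal one rational solution. Finally we extend this solution to $\cH_\CC$.

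\subsection{Groups of characters}
For $F=\QQ$ or $\QQ_p$, let $G(F)$ be the group of characters $\cH\to F$. In this section we write convolution as juxtaposition and put $g^{[c]}=g\circ\psi_c$. The group $G(\QQ_p)$ carries the topology of pointwise convergence.

For $m\in\ZZ$, let $E_m$ be the character with $E_m(x^a)=m^a$ that vanishes in depth at least two. Put $E=E_0$. Then $E^{[c]}=E^c$, and so
\[
\theta(g)=E\,g^{[-1]}E^{-1}
\]
is an automorphism of order two. In depth one, $\theta(g)(x^a)=(-1)^{a+1}g(x^a)$. Define
\begin{align*}
K_p^0&=\{g\in G(\QQ_p):g(\cL_k)\subseteq\ZZ_p\text{ for all }k\},\\
K_p&=\{g\in G(\QQ_p):d_k\,g(\cL_k)\subseteq\ZZ_p\text{ for all }k\}.
\end{align*}
These are closed subgroups, since $\cL_{i+j}=\cL_i\otimes\cL_j$ and $d_id_j$ divides $d_{i+j}$. The group $K_p^0$ contains the $E_m$ and is stable under powers with exponents in $\ZZ_p$. Both groups are stable under $g\mapsto g^{[c]}$. Indeed, $\psi_c$ is built from scaling the variables by $c$, restricting to diagonals and multiplying by $p$-adic integers, so it maps $\cL_k$ into $\bigoplus_{i\le k}\cL_i\otimes\ZZ_p$.

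Let $G_n$ be the subgroup of characters that vanish on the nonempty words of height less than $n$. The {\bf leading term} of $g\in G_n$ is $\lead(g)=\sum g(w)\,w$, summed over the words of height $n$. We regard it as a noncommutative polynomial in the letters.

\begin{lemma}\label{lem:lead}
\begin{enumerate}
\item The map $\lead$ is additive on $G_n$, with kernel $G_{n+1}$, and its values are Lie polynomials. The commutator of $g\in G_m$ and $h\in G_n$ lies in $G_{m+n}$ and has leading term $[\lead g,\lead h]$. Moreover $\lead(\theta g)=(-1)^n\lead(g)$ for $g\in G_n$.
\item For each $a\ge0$ there is $b_a\in G_{a+1}(\QQ)$ that lies in every $K_p^0$ and whose leading term is $a!$ times the letter $x^a$. In depth one, $b_a(f)$ is the $a$-th forward difference of $f$ at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $u,v$ be nonempty words of total height $n$. Their shuffle differs from $u*v$ by nonempty words of lower height, so $g\in G_n$ vanishes on it. A polynomial without constant term that is orthogonal to all shuffles of nonempty words is a Lie polynomial~\cite[Theorem 3.1]{Re}. The other claims hold because height is additive under concatenation and $\psi_{-1}$ acts by $(-1)^n$ modulo lower height.

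(b) Let $\tau$ be the Hopf algebra automorphism that adds $1$ to every variable. It preserves each $\cL_k$. Put $b_0=E$ and $b_{a+1}=(b_a\circ\tau)b_a^{-1}$, so that
\[
b_{a+1}-\epsilon=\big(b_a\circ(\tau-\id)\big)b_a^{-1}.
\]
The operator $\tau-\id$ is $\sum_i\partial/\partial x_i$, which lowers the height by one, plus terms that lower it further. All the claims follow by induction on $a$.
\end{proof}

For a linear form $\xi:\QQ[x]\to F$ put
\[
g_\xi=b_0^{\xi_0}b_1^{\xi_1}b_2^{\xi_2}\cdots,\qquad\xi_a=\xi\Big(\binom xa\Big).
\]
The product is eventually constant on each word. By Newton's interpolation formula, $g_\xi$ equals $\xi$ in depth one. If $\xi(\cL_1)\subseteq\ZZ_p$, then $g_\xi\in K_p^0$.

\begin{lemma}\label{lem:sym}
Suppose that $g\in G(F)$ vanishes on $x^a$ for all even $a$. Then
\[
g^\natural=g\,\big(g^{-1}\theta(g)\big)^{1/2}
\]
is fixed by $\theta$ and equals $g$ in depth one. If $g\in K_p^0$, then $g^\natural\in K_p$. If $g\in G_n$ with $n$ even, then $g^\natural\in G_n$ and $\lead(g^\natural)=\lead(g)$.
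\end{lemma}
\begin{proof}
Put $u=g^{-1}\theta(g)$. Then $\theta(u)=u^{-1}$, so $\theta(g^\natural)=gu\,u^{-1/2}=g^\natural$. The character $u$ vanishes in depth one, and hence $(u-\epsilon)^j$ vanishes in depth less than $2j$. The denominator of $\binom{1/2}j$ is $2^{j+v_2(j!)}=d_{2j}$. So $u\in K_p^0$ implies $u^{1/2}\in K_p$. In the last assertion, $u\in G_{n+1}$ by Lemma~\ref{lem:lead}(a).
\end{proof}

\subsection{Local solutions}
Define
\begin{align*}
X(F)&=\{\chi\in G(F):\chi^{[-1]}=\chi E\text{ and }\chi(x^a)=\zeta(-a)\text{ for all }a\ge0\},\\
X_p&=\{\chi\in X(\QQ_p):\chi^{-1}\chi^{[c]}\in K_p\text{ for all }c\in\ZZ_p^\times\}.
\end{align*}
For $a+b$ odd, the equation $\chi^{[-1]}=\chi E$ gives
\[
-\chi(-a,-b)-\zeta(-a-b)=\chi(-a,-b)+\delta_{b,0}\,\zeta(-a).
\]
Comparing with Eq.~\eqref{eq:odd}, we see that every element of $X(F)$ equals $\zeta$ on the regular words of $\cH$.

The set $X(\QQ)$ is not empty, since it contains $E^{-1/2}g_\xi^\natural$ for $\xi(x^a)=\zeta(-a)+\frac12\delta_{a,0}$. The set $X_p$ is closed. If $h\in G(F)$ is fixed by $\theta$ and vanishes in depth one, then $X(F)h=X(F)$. If in addition $h\in K_p$, then $X_ph=X_p$, because
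\[
(\chi h)^{-1}(\chi h)^{[c]}=h^{-1}(\chi^{-1}\chi^{[c]})h^{[c]}.
\]

\begin{prop}\label{pp:local}
For every prime $p$ the set $X_p$ is not empty. Its elements are $p$-integral on all words of height less than $p-1$.
\end{prop}
\begin{proof}
Let $c$ be a positive integer that is a primitive root modulo $p^2$ if $p$ is odd, and let $c=5$ if $p=2$. Put
\[
\xi(x^a)=(c^{a+1}-1)\zeta(-a)-\tfrac{1-c}2\,\delta_{a,0}.
\]
This vanishes for even $a$. Also $\xi(\cL_1)\subseteq\ZZ_p$, by Eq.~\eqref{eq:mazur} and because $(1-c)/2\in\ZZ_p$. Hence $\mu=g_\xi^\natural E^{(1-c)/2}$ lies in $K_p$. Consider the equation
\begin{equation}\label{eq:local}
\chi^{[c]}=\chi\mu
\end{equation}
for a unital map $\chi$. On a word $w$ of height $n\ge1$, it expresses $(c^n-1)\chi(w)$ through values of $\chi$ in lower height, as in Eq.~\eqref{eq:rec}. So it has a unique solution, and this solution has $\chi(x^a)=\zeta(-a)$.

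The maps $u\otimes v\mapsto\chi(u*v)$ and $u\otimes v\mapsto\chi(u)\chi(v)$ both solve the analogous equation on $\cH\otimes\cH$, with $\psi_c\otimes\psi_c$ and $\mu\otimes\mu$. That equation has a unique unital solution for the same reason. So $\chi$ is a character. Next, $\chi'=\chi^{[-1]}E^{-1}$ satisfies
\[
\chi'^{[c]}=\chi^{[-1]}\mu^{[-1]}E^{-c}=\chi'\,\theta(\mu)E^{1-c}=\chi'\mu.
\]
By uniqueness $\chi'=\chi$, and so $\chi\in X(\QQ_p)$.

The set of $c'\in\ZZ_p^\times$ with $\chi^{-1}\chi^{[c']}\in K_p$ is closed and is stable under multiplication. It contains $c$ and $-1$, so it is all of $\ZZ_p^\times$. Thus $\chi\in X_p$.

For the last assertion we may assume that $p$ is odd. Every element of $X_p$ satisfies Eq.~\eqref{eq:local} for some $\mu\in K_p=K_p^0$, and $c^n-1$ is a unit for $0<n<p-1$. Induction on the height finishes the proof.
\end{proof}

\subsection{A rational solution}
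The next step adapts the usual proof of strong approximation for unipotent groups.

\begin{prop}\label{pp:global}
There is $\chi\in X(\QQ)$ that lies in $X_p$ for every prime $p$.
\end{prop}
\begin{proof}
Start with any $\chi\in X(\QQ)$ and any $\chi_p\in X_p$. Suppose that they all agree on the words of height less than $n$, as they do for $n=1$. We will make them agree in height $n$ without changing them in lower height.

The character $\chi^{-1}\chi_p$ lies in $G_n$, vanishes in depth one and is fixed by $\theta$. Its leading term is
\[
l_p=\sum_{w\text{ of height }n}(\chi_p(w)-\chi(w))\,w.
\]
If $n$ is odd, then $l_p=0$ by Lemma~\ref{lem:lead}(a), and there is nothing to do.

Let $n$ be even, and let $V$ be the $\QQ$-space of Lie polynomials of height $n$ with no term of depth one. It has finite dimension and is spanned by iterated brackets of at least two letters. By Lemma~\ref{lem:lead}, there are iterated commutators $h_1,\dots,h_m$ of the $b_a$ whose leading terms form a basis of $V$. They vanish in depth one and lie in every $K_p^0$. Write
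\[
l_p=\sum_iz_{p,i}\lead(h_i),\qquad z_{p,i}\in\QQ_p.
\]
By Proposition~\ref{pp:local}, $z_{p,i}\in\ZZ_p$ for almost all $p$. Since $\QQ/\ZZ=\bigoplus_p\QQ_p/\ZZ_p$, there are $z_i\in\QQ$ with $z_i-z_{p,i}\in\ZZ_p$ for all $p$. Replace $\chi$ and $\chi_p$ by
\[
\chi\,\Big(\prod_ih_i^{z_i}\Big)^\natural\qquad\text{and}\qquad\chi_p\,\Big(\prod_ih_i^{z_i-z_{p,i}}\Big)^\natural.
\]
By Lemma~\ref{lem:sym} these lie in $X(\QQ)$ and $X_p$ respectively. They are unchanged in height less than $n$, and they agree in height $n$.

As $n\to\infty$, the value on each word is eventually constant. The common limit lies in $X(\QQ)$ and in each of the closed sets $X_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}(a)]
Take $\chi$ from Proposition~\ref{pp:global} and write $\chi=\gamma\star\bar\zeta$ on $\cH$, with $\gamma\in G(\QQ)$. The characters $\chi$ and $\bar\zeta$ agree on regular words, and prefixes of regular words are regular. By induction on the depth, $\gamma$ vanishes on the nonempty regular words of $\cH$.

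Let $\kappa:\QQ[\CC]\to\QQ[\ZZ_{\le0}]$ fix the letters in $\ZZ_{\le0}$ and kill the others. The Hopf algebra homomorphism $\kappa^\sharp:\cH_\CC\to\cH$ is the identity on $\cH$, kills the word $(1)$, and sends each word to a combination of its contractions. So the character $\gamma\circ\kappa^\sharp$ vanishes on $(1)$ and on all nonempty regular words. Therefore
\[
\hat\zeta=(\gamma\circ\kappa^\sharp)\star\bar\zeta
\]
is a renormalization. Its restriction to $\cH$ is $\chi$, which lies in every $X_p$.
\end{proof}

\subsection{The denominators at the prime $2$}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}(b)]
Let $\chi$ be any renormalization and put $\mu=\mu_5$. Then $\mu(x)=-2$ and $\mu(x^2)=\mu(x^4)=0$. The quasi-shuffle relation gives $\mu(x\otimes x)=2$ and $\mu(x^2\otimes x^2)=0$.

Let $v=x^2\otimes x-x\otimes x^2$. We have $\psi_5(v)=5^5v$, and $\chi(v)=0$ by Eq.~\eqref{eq:odd}. Since $\chi(x^2)=\mu(x^2)=0$, evaluating $\chi^{[5]}=\chi\mu$ at $v$ gives $\mu(v)=0$. Hence the element
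\[
f=\binom x2\otimes\binom{x+1}2=\tfrac14\big(x^2\otimes x^2-x\otimes x+v\big)
\]
of $\cL_2$ has $\mu(f)=-1/2$.

The linear form $(E_{m_1}-\epsilon)\cdots(E_{m_i}-\epsilon)$ evaluates the depth $i$ component of an element of $\cH$ at $(m_1,\dots,m_i)$. So $\bigoplus_i\cL_i$ consists exactly of the elements on which every finite product of the characters $E_m$ takes an integer value. It follows that the binomial coefficient $\binom fj$, formed with the product $*$, lies in $\bigoplus_{i\le2j}\cL_i$. The value of $\mu$ on it is $\binom{-1/2}j$, whose denominator is $d_{2j}$. So on at least one of its components, $\mu$ has $2$-adic valuation at most $-v_2(d_{2j})$. Take $j=\lfloor k/2\rfloor$, for which $d_{2j}=d_k$.
\end{proof}

\end{document}
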